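\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Dynamic scaling for Models E and G]
{The dynamic exponent $3/2$ for Gaussian Models E and G with long-range forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
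\maketitle

\noindent
{\small {\bf Abstract}. Models E and G describe the critical dynamics of superfluids and
antiferromagnets by coupling an order parameter to the conserved densities which generate its
rotations. The dynamic scaling law of Halperin and Hohenberg predicts that, in three dimensions,
both fields relax with the exponent $z=3/2$. We prove this law for a Gaussian free energy with
dispersion $|\xi|^\sigma$, when $\sigma$ is slightly above the marginal value $3/2$ and the coupling
is small and independent of the volume. We determine the correlation time of every Fourier mode up to
a constant factor, and show that on a torus of size $L$ the optimal rate of convergence to the Gibbs
measure is of order $L^{-3/2}$. For $\sigma=3/2$ we obtain the exact logarithmic corrections.
The proof compares the generator, scale by scale, with a purely dissipative one.}

\section{Introduction}

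We study the equations introduced in \cite{sss} for the critical dynamics of a system with $O(r)$
symmetry. They involve an order parameter $\psi=(\psi_a)_{1\le a\le r}$ and conserved densities
$m_{ab}=-m_{ba}$:
\begin{equation}\label{eq:formal}
\begin{aligned}
\p_t\psi_a&=-\frac{\delta\cF}{\delta\psi_a}+g\sum_b m_{ab}\psi_b+\text{noise},\\
\p_t m_{ab}&=\Delta m_{ab}+g\Big(\psi_a\frac{\delta\cF}{\delta\psi_b}
-\psi_b\frac{\delta\cF}{\delta\psi_a}\Big)+\text{noise}.
\end{aligned}
\end{equation}
Here $\cF$ is the free energy, and the noises are chosen so that the Gibbs measure $e^{-\cF}$ is
invariant. In the classification of \cite{hh77}, the case $r=2$ is Model E, used for planar magnets and
superfluids, and $r=3$ is Model G, used for isotropic antiferromagnets.

The terms proportional to $g$ dissipate nothing, yet they are expected to determine the time scale of
relaxation. The average of $m$ over a box of side $\ell$ in dimension $d$ has size $\ell^{-d/2}$, and
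$\psi$ rotates at this frequency. According to the dynamic scaling law \cite{fmsss,hh69}, a mode of wave
number $\xi$ therefore relaxes at the rate $|\xi|^z$, with
$$z=d/2 .$$
In three dimensions, this means that the conductivity of $m$ diverges like the square root of the
length scale. The assertion that the two fields have the same exponent is called strong dynamic
scaling, and it is a delicate point even in formal expansions \cite{dp}.

The purpose of this paper is to prove the law, in its strong form, for $d=3$ and a quadratic free energy
with dispersion $|\xi|^\sigma$. This dispersion corresponds to interactions decaying like
$|x|^{-3-\sigma}$. The coupling $g$ is marginal for $\sigma=3/2$ and relevant for $\sigma>3/2$, and we take
$\eps=2\sigma-3$ nonnegative and small. As in rigorous work on static exponents \cite{sl}, long-range forces
thus allow us to work slightly below the upper critical dimension. The exponent $d/2$ and strong scaling
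were recently derived for long-range models of this type by a one-loop computation \cite{lr}. The exponent
we obtain is exact, with no error depending on $\eps$. The short-range case $\sigma=2$, and free energies with
a quartic term, are not covered by our proof.

Let us describe the closest mathematical results. For nonlinear dynamics with a product or Gaussian
invariant measure, the resolvent method of \cite{lqsy,yau} gives bounds on transport coefficients.
In marginal cases it has led to logarithmic superdiffusivity \cite{cet,dgh}, and to sharp asymptotics and
central limit theorems \cite{cmt,ckm}. When the nonlinearity is relevant, it gives power-law bounds which do
not match \cite{lqsy}. Exact exponents are known in one dimension for models with a special structure, such as
the KPZ equation \cite{bqs}. In higher dimension, Armstrong, Bou-Rabee and Kuusi \cite{abk} have obtained
the exact superdiffusive exponent of a Brownian particle in a self-similar incompressible flow, close to the
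marginal case, by an induction on scales. Our induction has the same outline as theirs. Their flow is frozen,
however, and their tools come from elliptic homogenization, whereas in \eqref{eq:formal} each field acts on the
other. We know of no earlier proof of $z=d/2$ for an equation of the form \eqref{eq:formal}.

The difficulty is the following. In the usual resolvent hierarchy, a lower bound on the damping produces an
upper bound and conversely, so that a constant factor lost at each step changes the exponent. We avoid this by
solving exactly for the modes above a given wave number. These modes act on the lower ones as an additional
damping of $\psi$, and the same damping coefficient then enters the upper and the lower bounds. Its square obeys
a recursion in which the errors add up instead of being multiplied.

\section{Preliminaries and main results}

Fix $r\ge2$. Let $L\ge 2$, $\sigma=(3+\eps)/2$, and $\Lambda=(-\Delta)^{\sigma/2}$ on the torus
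$(\R/2\pi L\Z)^3$. Let $\Pi$ be the projection on the modes $e^{ik\cdot x/L}$ with $k\in\Z^3$ and $0<|k|\le L$.
The microscopic length is thus $1$. For real fields in the range of $\Pi$, we consider
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
d\psi_a&=\Big(-\Lambda\psi_a+g\,\Pi\sum_b m_{ab}\psi_b\Big)dt+\sqrt2\,\Pi\,dW_a,\\
dm_{ab}&=\big(\Delta m_{ab}+g\,\Pi(\psi_a\Lambda\psi_b-\psi_b\Lambda\psi_a)\big)dt
+\sqrt2\,\Pi(-\Delta)^{1/2}dW_{ab},\quad a<b,
\end{aligned}\right.
\end{equation}
where $W_a,W_{ab}$ are independent cylindrical Wiener processes. The nonlinear drift is divergence free and
conserves
$$\cF=\frac12\sum_a\int\psi_a\Lambda\psi_a\,dx+\frac12\sum_{a<b}\int m_{ab}^2\,dx .$$
Hence this finite dimensional diffusion does not explode, and the Gaussian probability measure
$\mu\propto e^{-\cF}$ is invariant. Let $P_t$ be the transition semigroup on $L^2(\mu;\C)$. We write
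$\|\cdot\|$ for the norm of this space, and take the inner product antilinear in its first argument. The
correlation time of a centered observable $f$ is
$$\tau(f)=\|f\|^{-2}\re\int_0^\infty\la f,P_tf\ra\,dt .$$

Denote by $\hat\psi_{a,k}$ and $\hat m_{ab,k}$ the coefficients of the fields in the orthonormal Fourier
basis. For $0<\xi\le1$, set
$$\Gamma(\xi)=\Big(1+g^2\int_\xi^1\frac{dt}{t^{1+\eps}}\Big)^{1/2},\qquad
\gamma_\psi(\xi)=\Gamma(\xi)\,\xi^\sigma,\qquad
\gamma_m(\xi)=\xi^2+\frac{g^2\xi^{3-\sigma}}{\Gamma(\xi)} .$$

\begin{thm}\label{thm1}
There exist $g_0>0$ and $C\ge 1$, depending only on $r$, with the following property. If $0<g\le g_0$ and
$0\le\eps\le g^2$, then for all $L\ge2$, all $0<|k|\le L$ and all $a\ne b$,
$$C^{-1}\le\gamma_\psi(|k|/L)\,\tau(\hat\psi_{a,k})\le C,\qquad
C^{-1}\le\gamma_m(|k|/L)\,\tau(\hat m_{ab,k})\le C .$$
\end{thm}

The next theorem shows that no observable is slower than the lowest mode of $m$.

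\begin{thm}\label{thm2}
Under the same assumptions, there is $c>0$, depending only on $r$, such that for all $f\in L^2(\mu)$ and $t\ge0$,
$$\|P_tf-\mu(f)\|\le e^{\pi/2}\,e^{-c\,\gamma_m(1/L)\,t}\,\|f-\mu(f)\| .$$
The rate is optimal up to the value of $c$.
\end{thm}

\begin{rem}
If $\eps>0$ and $\xi\le e^{-1/\eps}$, then $\gamma_\psi(\xi)$ is comparable to $g\eps^{-1/2}\xi^{3/2}$ and
$\gamma_m(\xi)$ is comparable to $g\eps^{1/2}\xi^{3/2}$. Both fields thus have the exponent $3/2$, for a whole interval
of values of $\sigma$, while for $g=0$ their exponents are $\sigma$ and $2$. If $\eps=0$, the two rates are equivalent
to $g\xi^{3/2}|\log\xi|^{1/2}$ and $g\xi^{3/2}|\log\xi|^{-1/2}$ as $\xi\to0$.
\end{rem}

From now on, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $r$ unless otherwise indicated,
and $g_0$ is decreased finitely many times.

We use the Wiener chaos decomposition. The variables $x_{(a,k)}=|k/L|^{\sigma/2}\hat\psi_{a,k}$ and
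$x_{(ab,k)}=\hat m_{ab,k}$, $a<b$, are orthonormal. Their indices are called $\psi$-\emph{particles} and
$m$-\emph{particles}, of momentum $k$ and \emph{size} $|k|$. The normalized Wick monomials form an orthonormal basis
indexed by \emph{configurations}, that is, finite multisets of particles. We identify an element of $L^2(\mu;\C)$ with
a function of the configuration; supports and indicator functions refer to this representation. The annihilation
operators are $\p_\alpha=\p/\p x_\alpha$. Let $\cN$ be the number of particles, let $\omega_k=|k|^\sigma$, and define
the diagonal operators
$$H=\sum_{\text{all}}|k|,\qquad Z=\sum_{\text{all}}|k|^2,\qquad
\Omega=\sum_{\psi\text{-particles}}\omega_k,\qquad Z_m=\sum_{m\text{-particles}}|k|^2,$$
where the sums run over the particles of the configuration.

The generator of \eqref{eq:model} is $(D_0L^\sigma)^{-1}\cL$, where
$$\cL=A-S,\qquad S=D_0\Omega+E_0Z_m,\qquad D_0=(2\pi)^{3/2}g^{-1}L^{-\eps/2},\qquad E_0=D_0L^{\sigma-2}.$$
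The operator $A$ is a quadratic vector field, so that it changes $\cN$ by $1$, $-1$ or $-3$. Since it is
antisymmetric, the last part vanishes, and
$$A=A_+-A_+^*,\qquad A_+=\sum t\,\p_\alpha^*\p_\beta^*\p_\gamma .$$
A term of this sum is a \emph{vertex}. It replaces the \emph{parent} $\gamma$, of momentum $k$, by the \emph{children}
$\alpha,\beta$, of momenta $q$ and $p=k-q$. These three particles are its \emph{legs}. From \eqref{eq:model} we read
off two types of vertices.
\begin{itemize}
\item Type 1: $(a,k)$ gives $(b,q)$ and $(ab,p)$, for any $b\neq a$, and $|t|^2=\omega_k/\omega_q$.
\item Type 2: $(ab,k)$ gives two $\psi$-particles with indices $a$ and $b$. We name their momenta so that
$|q|\ge|p|$. Then $|t|^2=(\omega_q-\omega_p)^2/(\omega_q\omega_p)$, so that
\begin{equation}\label{eq:t2}
|t|^2\le\omega_q/\omega_p,\qquad\text{and}\qquad |t|^2\lesssim|k|^2/|q|^2\quad\text{if }|q|\ge2|k| .
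\end{equation}
\end{itemize}

A \emph{scale} is a number in $\{\frac12,1,2,4,\dots\}$; the letters $\kappa,K,P,Q$ always denote scales.
The \emph{system} $\kappa$ is obtained by keeping only the particles of size larger than $\kappa$, and the vertices
between them. Its generator is $\cL^\kappa=A^\kappa-S$, and the full system is $\kappa=\frac12$. We omit the
superscript when the system is clear. Let $\cS$ be the space of centered $f$ such that $\|\cN^jf\|<\infty$ for all $j$.

\begin{lem}\label{lem:core}
In every system, $z-\cL$ is a bijection of $\cS$ if $\re z\ge0$. In the full system, $\cS$ is a core for the
generator of $P_t$ on centered functions.
\end{lem}

The proof is given in the Appendix. We set $R=(-\cL)^{-1}$. On $\cS$ we have
\begin{equation}\label{eq:energy}
\re\la\Psi,-\cL\Psi\ra=\la\Psi,S\Psi\ra\ge E_0\|\Psi\|^2 .
\end{equation}
Thus $P_t$ inherits the decay given by the Poincar\'e inequality of the purely dissipative equation ($g=0$), as in
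the argument of \cite{bdf} for the stochastic Gross--Pitaevskii equation. This only gives the rate $L^{-2}$, but it
shows that $\tau(f)=D_0L^\sigma\re\la f,Rf\ra$ for $f\in\cS$ with $\|f\|=1$.

Each $\cL^\kappa$ conserves the total momentum. It commutes with permutations of the components, and with the
sign changes $\psi_a\mapsto\epsilon_a\psi_a$, $m_{ab}\mapsto\epsilon_a\epsilon_bm_{ab}$. Moreover,
\begin{equation}\label{eq:parity}
(-1)^{\cN}\cL(-1)^{\cN}=\cL^* .
\end{equation}
Hence $\cL$ and $\cL^*$ satisfy the same estimates in all the norms used below, and $\la f,Rf\ra$ is real
when $f$ has a fixed number of particles.

The rest of the paper is arranged as follows. Section 3 introduces norms adapted to each scale and bounds
the vertices in these norms. Section 4 states the induction on scales and replaces the high modes by an effective
dissipation. The induction step is carried out in Section 5 for the resolvent, and in Section 6 for the damping
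coefficient. The two theorems are deduced in Section 7.

\section{Estimates on the coupling terms}

The expected damping coefficient and the effective coupling at scale $K$ are
$$D(K)=\Big(D_0^2+2(r-1)\sum_{K<|q|\le L}\omega_q^{-2}\Big)^{1/2},\qquad u(K)=\frac{K^{-\eps}}{D(K)^2}.$$
Note that $\omega_q^{-2}=|q|^{-3-\eps}$, so that $D(K)\asymp D_0\Gamma(K/L)$ for $K\le L$. We also set
$J(K)=\lceil u(K)^{-1/4}\rceil$. A \emph{block} is a set of consecutive scales, not larger than $16L$, on which $D$
varies at most by a factor $2$.

\begin{lem}\label{lem:scales}
We have $u(K)\lesssim g^2$, and the sum of $u$ over a block is $O(1)$. For $P\ge K$, the ratios $D(P)/D(K)$ and
$u(P)/u(K)$ lie between $(P/K)^{-Cg^2}$ and $(P/K)^{Cg^2}$. They equal $1+O(u(K)^{3/4})$ if $K\le16L$ and
$P\le2^{5J(K)}K$.
\end{lem}

\begin{proof}
We have $1/u(K)=(2\pi)^3g^{-2}(K/L)^\eps+2(r-1)K^\eps\sum_{K<|q|\le L}|q|^{-3-\eps}$. The first term is
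$\gtrsim g^{-2}$ if $(L/K)^\eps\le2$. Otherwise the second is $\gtrsim1/\eps\ge g^{-2}$. For $K\le16L$ both terms are
$\lesssim1/\eps$, so that $\eps\lesssim u(K)$. Finally $0\le D(K)/D(2K)-1\lesssim u(K)$, and the reverse bound holds
if $2K\le L$. All the claims follow by iteration.
\end{proof}

In particular $D(K)K^\sigma$ is increasing and $D(1)\ge1$. We will use Lemma \ref{lem:scales} without
further mention. Put
$$W_K(\Psi)=D(K)^{1/2}\|\Omega^{1/2}\un_{H\le K}\Psi\|,\qquad
Y_K(\Psi)=\Big(\frac{K^{1-\sigma}}{D(K)}\Big)^{1/2}\|Z^{1/2}\un_{H\le K}\Psi\| .$$
These are the expected dissipation rates of $\psi$ and of $m$ at scale $K$. Define
$$\overline W_K(\Psi)=\sup_{P\ge K}W_P(\Psi),\qquad |\Psi|_K^2=\sup_{P\ge K}\big(W_P(\Psi)^2+Y_P(\Psi)^2\big),
\qquad|\Psi|=|\Psi|_{1/2} .$$
These quantities are finite on $\cS$. We write $\|F\|_*=\sup\{|\la\Psi,F\ra|:\Psi\in\cS,\ |\Psi|\le1\}$.

We also need a norm which is localized near one scale. Fix $s=10^{-3}$ and $\eta=s/32$. Call
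$\{P/2<H\le P\}$ the \emph{shell} $P$, let $\Psi_P$ be the restriction of $\Psi$ to it, and set
$$\Xi_P=\Omega+u(P)^2P^{\sigma-2}Z,\qquad
[\Psi]_K^2=\sum_{P\ge K}(K/P)^{2\eta}D(P)\|\Xi_P^{1/2}\Psi_P\|^2 .$$
Observe that $D(P)\|\Xi_P^{1/2}\Psi_P\|^2\le D(P)\|\Omega^{1/2}\Psi_P\|^2+u(P)Y_P(\Psi)^2$. Hence
$[\Psi]_K\lesssim|\Psi|_K$ and, since the shells are disjoint,
\begin{equation}\label{eq:block}
\sum_{P\in\cI}[\Psi]_P^2\lesssim|\Psi|_K^2\qquad\text{for every block $\cI$ with }\min\cI\ge K .
\end{equation}
Cut $[K,16L]$ into the blocks on which $2^{-i-1}<D/D(K)\le2^{-i}$, and apply the Cauchy--Schwarz inequality in each
of them. This gives
\begin{equation}\label{eq:sum}
\begin{gathered}
\sum_{K\le P\le16L}\big(u(P)D(P)\big)^{1/2}[\Psi]_P\lesssim D(K)^{1/2}|\Psi|_K,\\
\sum_{K\le P\le16L}u(P)D(P)^{1/2}\lesssim D(K)^{1/2}.
\end{gathered}
\end{equation}

A vertex takes an \emph{incoming} configuration $\zeta+\gamma$ to an \emph{outgoing} one $\zeta+\alpha+\beta$, and
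increases $H$ by an amount in $[0,2\min(|p|,|q|)]$. A \emph{vertex operator} $\cA$ is obtained from $A_+$ by
multiplying each coefficient $t$ by a factor $\chi$, which may depend on the vertex and on $\zeta$. Its vertices are those
for which $\chi\neq0$. Then
$\la\Psi,\cA f\ra=\sum_\zeta\sum\chi t\,\overline{\p_\alpha\p_\beta\Psi(\zeta)}\,\p_\gamma f(\zeta)$.
For any weight $w>0$ depending on the vertex and on $\zeta$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:schur}
|\la\Psi,\cA f\ra|\le\|U^{1/2}\Psi\|\,\|U'^{1/2}f\|,\qquad U=\sum_{(\alpha,\beta)}w,\qquad
U'=\sum_\gamma\sum_{\alpha,\beta}\frac{|\chi t|^2}{w}.
\end{equation}
Here $U$ is a sum over the pairs of particles of the outgoing configuration which are the children of a vertex
of $\cA$. In $U'$, the parent $\gamma$ runs over the particles of the incoming configuration. Particles are counted
with multiplicity. The next three lemmas are applications of \eqref{eq:schur}.

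\begin{lem}\label{lem:crude}
Let $\ell\le K$ and $n_\ell=1+\sum_{\rm all}\min(1,|k|/\ell)$. Suppose that $|\chi|\lesssim1$, that all the legs of
$\cA$ have size $O(K)$, and that each vertex has a leg of size $O(\ell)$. Then
$\|\cA f\|+\|\cA^*f\|\lesssim\ell^{1/2}K\|n_\ell^{3/2}f\|$.
\end{lem}

\begin{proof}
Put $b_k=\min(1,|k|/\ell)$ and $w=b_pb_qn_\ell^{-2}$, so that $U\lesssim1$. A vertex changes $n_\ell$ by a bounded
factor. It is therefore enough to show that $\sum_q|t|^2/(b_pb_qb_k)\lesssim\ell K^2$ for each parent.

If the larger child has size at least $2|k|$, then $|k|\lesssim\ell$ and $|t|^2\lesssim(|k|/|q|)^{3/2}$. These
terms contribute at most a multiple of
$$\frac{\ell}{|k|}\sum_{|k|\le|q|\lesssim K}\Big(\frac{|k|}{|q|}\Big)^{3/2}\Big(1+\frac{\ell^2}{|q|^2}\Big)
\lesssim\ell^{3/2}K^{3/2}+\ell^3 .$$
Otherwise the larger child has size $\asymp|k|$. If $p'$ is the momentum of the smaller one, then
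$|t|^2\lesssim(|k|/|p'|)^\sigma$, and these terms contribute at most a multiple of
\[\Big(1+\frac{\ell^2}{|k|^2}\Big)\sum_{|p'|\lesssim\min(|k|,\ell)}\Big(\frac{|k|}{|p'|}\Big)^\sigma\frac{\ell}{|p'|}
\lesssim\ell^3+K^\sigma\ell^{3-\sigma}.\qedhere\]
\end{proof}

\begin{lem}\label{lem:far}
Let $f$ be supported in $\{H\le K\}$, and let all the vertices of $\cA$ satisfy $|q|>2K$. Suppose that
$|\chi|\le\chi_0$, where $\chi_0$ does not depend on the children. Let $\Omega_\chi=\sum\chi_0^2\omega_k$ and
$Z_\chi=\sum\chi_0^2|k|^2$, the sums being over the possible parents. If $\cA$ is of type 1, then
\begin{equation}\label{eq:far1}
|\la\Psi,\cA f\ra|\lesssim\|\Omega_\chi^{1/2}f\|\,
\min\Big\{D(K)^{1/2}\overline W_K(\Psi),\ \sum_P\big(u(P)D(P)\big)^{1/2}[\Psi]_P\Big\},
\end{equation}
where the sum is over the $P$ such that $\cA$ has a vertex with $P<|q|\le2P$. If $\cA$ is of type 2, then
\begin{equation}\label{eq:far2}
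|\la\Psi,\cA f\ra|\lesssim\Big(\frac{K^{1-\sigma}}{D(K)}\Big)^{1/2}\|Z_\chi^{1/2}f\|\,
\min\big\{\overline W_K(\Psi),[\Psi]_K\big\}.
\end{equation}
\end{lem}

\begin{proof}
Consider the vertices with $P<|q|\le2P$, where $2K\le P\le L$. The children are the only outgoing particles larger
than $K$, so that $w=\omega_q$ gives $U\lesssim\Omega\un_{P<H\le8P}$. We have $U'\lesssim P^{-\eps}\Omega_\chi$
for type 1, and $U'\lesssim P^{1-\sigma}Z_\chi$ for type 2 by \eqref{eq:t2}. We sum over $P$, as in \eqref{eq:sum} in
the first case, and as a geometric series in the second.
\end{proof}

For an incoming configuration in the shell $P$, we call a vertex \emph{near} if $|q|\le2P$ and \emph{far} otherwise.
Now fix a scale $\kappa$ and a number $\ell\in[0,\kappa]$. A configuration is \emph{admissible} if it has a particle
larger than $\kappa$, and its other particles of size at most $\kappa$ have total size at most $4\kappa$. Let $n$ be the
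number of its particles larger than $\ell$, and let
$$\nu=1+\sum_{|k|>\ell}\min\{1,(\kappa/|k|)^s\}.$$
In an admissible configuration, the particles larger than $\kappa$ have total size at least $H/5$. Hence, in the shell $P$,
\begin{equation}\label{eq:adm}
n\le\nu\,(P/\kappa)^s,\qquad Z\gtrsim P^2/n,\qquad Z\gtrsim\kappa P .
\end{equation}

\begin{lem}\label{lem:key}
Suppose that all the legs of $\cA$ are larger than $\ell$, that its incoming configurations are admissible, and that
$$|\chi|\lesssim(\kappa/k_{\min})^s\,\nu^{-7/8},$$
where $k_{\min}$ is the size of the smallest leg and $\nu$ refers to the incoming configuration. Let $u=u(\kappa)$.
\begin{itemize}
\item[(a)] If $\cA$ is of type 1, then $|\la\Psi,\cA f\ra|\lesssim u^{-2s}[f]_\kappa|\Psi|_\kappa$.
\item[(b)] If $\cA$ is of type 2, then $|\la\Psi,\cA f\ra|\lesssim|f|_\kappa[\Psi]_\kappa$.
\item[(c)] We have $|\la\Psi,\cA f\ra|\lesssim u^{1/4}[f]_\kappa[\Psi]_\kappa$ if $\cA$ consists of near vertices of
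type 1. The same holds if $\cA$ is of type 2, and each incoming configuration contains a $\psi$-particle larger than
$\kappa$ and only one possible parent, of size at most $4\kappa$.
\end{itemize}
\end{lem}

\begin{proof}
We prove the bounds for $f=f_P$, with $P$ in place of $\kappa$ in the norms and in $u$, and with an additional factor
$(\kappa/P)^{s/8}$. They can then be summed over $P$, because $[\,\cdot\,]_P\le(P/\kappa)^\eta[\,\cdot\,]_\kappa$ and
$2\eta+Cg^2\le s/10$. By \eqref{eq:adm},
$$|\chi|^2\lesssim(\kappa/P)^{s/4}\,(P/k_{\min})^{2s}\,n^{-7/4}.$$
The first factor is the required gain, and we omit it below. We write $u=u(P)$ and $\Xi=\Xi_P$. The bound
$\Xi\gtrsim u^2P^\sigma/n$ holds on the incoming configurations. It also holds on the outgoing ones, since one of the
children has size at least $|k|/2$. For near vertices, the outgoing configuration satisfies $P/2<H\le8P$.

{\it Type 1.} By H\"older's inequality, the sum over the possible parents satisfies
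\begin{equation}\label{eq:holder}
\sum\omega_k(P/|k|)^{2s}\le\Omega^{1-2s/\sigma}(nP^\sigma)^{2s/\sigma}\lesssim(n/u)^{3s}\,\Xi .
\end{equation}
For far vertices $k_{\min}=|k|$, and \eqref{eq:far1} gives the bound in (a). For near vertices take
$\theta=2s$ and $w=\omega_q^{1-\theta}(u^2P^\sigma)^\theta n^{-1-2\theta}$. By H\"older's inequality again,
$U\lesssim\Omega^{1-\theta}(u^2P^\sigma/n)^\theta\lesssim\Xi$. Since $\theta\sigma-2s-\eps\ge s/2$,
$$\sum_{|q|\le2P}\omega_q^{\theta-2}(P/k_{\min})^{2s}\lesssim P^{\theta\sigma-\eps}(P/|k|)^{2s}.$$
With \eqref{eq:holder}, we get $U'\lesssim n^{7s-3/4}u^{-7s}P^{-\eps}\,\Xi\le u^{1-7s}D(P)^2\,\Xi$. This proves the first
case of (c) and completes the proof of (a).

{\it Type 2.} Put $\Theta=n^{-3/4}\sum|k|^{3-\sigma}(P/|k|)^{2s}$, the sum being over the possible parents.
For near vertices take $w=\omega_q/n$, so that $U\lesssim\Omega$. By \eqref{eq:t2},
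$$\sum_q\frac{|t|^2}{\omega_q\,k_{\min}^{2s}}\lesssim\sum_{|p|\le2|k|}|p|^{-\sigma-2s}
+|k|^{2-2s}\sum_{|q|\ge2|k|}|q|^{-2-\sigma}\lesssim|k|^{3-\sigma-2s},$$
so that $U'\lesssim\Theta$. For far vertices we use \eqref{eq:far2} and $P^{1-\sigma}Z_\chi\lesssim\Theta$. In both cases,
$$|\la\Psi,\cA f\ra|\lesssim D(P)^{-1/2}\|\Theta^{1/2}f\|\,[\Psi]_P .$$
Let $b=(3-\sigma-2s)/2$. Then $\sum|k|^{2b}\le Z(n/Z)^{1-b}\lesssim Z(n/P)^{2-2b}$, and $2-2b\le3/4$. Hence
$\Theta\lesssim P^{1-\sigma}Z$, which proves (b). In the second case of (c), we have
$\Theta\lesssim\kappa^{3-\sigma}(P/\kappa)^{2s}$, while by \eqref{eq:adm}
$$\Xi\gtrsim\kappa^\sigma\max\{1,u^2(P/\kappa)^{1/2}\}\ge\kappa^\sigma u^{12s}(P/\kappa)^{3s}.$$
Thus $\Theta\lesssim u^{-12s}P^{-\eps}\,\Xi=u^{1-12s}D(P)^2\,\Xi$, as required.
\end{proof}

\section{The effective dissipation}

Let $\alpha=(a,k)$ be a $\psi$-particle with $|k|\le\kappa/4$. Denote by $\omega_k^{1/2}\Phi_\alpha$ the part of
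$A_+x_\alpha$ in which both children are larger than $\kappa$. This is a two-particle element of the system $\kappa$,
whose coefficients have modulus $\omega_q^{-1/2}$. Define
$$V_\alpha=(-\cL^\kappa)^{-1}\Phi_\alpha,\qquad
d^\kappa(k)=\la\Phi_\alpha,V_\alpha\ra=\la V_\alpha,SV_\alpha\ra\ge0 .$$
The number $d^\kappa(k)$ does not depend on $a$. It is the damping which the modes above $\kappa$ exert on the
mode $k$. The vector $V_\alpha$ has total momentum $k$, and transforms like $\psi_a$ under sign changes. Therefore
the $V_\alpha$ have disjoint supports, on which there are at least two particles, and an odd number of $\psi$-particles.
Decomposing $\Phi_\alpha$ dyadically in $q$ and using \eqref{eq:sum}, we see that
\begin{equation}\label{eq:Phi}
\|\Phi_\alpha\|_*\lesssim D(\kappa)^{1/2}.
\end{equation}

For $K\le8L$, let $\cI(K)=\{2^jK:J(K)\le j<2J(K)\}$. For $P/2<|q|\le P$ and $|q|\le L$, we introduce an averaged
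damping coefficient $e(q)$, and the sum $I(\kappa)$ which it generates:
$$e(q)=D_0+\frac1{J(4P)}\sum_{\kappa'\in\cI(4P)}d^{\kappa'}(q),\qquad
I(\kappa)=D_0+(r-1)\sum_{\kappa<|q|\le L}\frac1{\omega_q^2\,e(q)} .$$
The following proposition is the main step of the paper. We put $\delta=g^{1/10}$.

\begin{prop}\label{prop:main}
There are $B$ and $g_0$, depending only on $r$, such that for every scale $\kappa$,
\begin{gather}
|(-\cL^\kappa)^{-1}F|\le B\,\|F\|_*\qquad\text{for all $F\in\cS$ in the system $\kappa$},\label{eq:R}\\
\tfrac12D(\kappa)\le I(\kappa)\le2D(\kappa),\qquad
|D_0+d^\kappa(k)-I(\kappa)|\le\delta D(\kappa)\quad\text{for }|k|\le\kappa/4 .\label{eq:D}
\end{gather}
\end{prop}

For $\kappa\ge L$ the system is empty, $d^\kappa=0$ and $I(\kappa)=D(\kappa)=D_0$. We proceed by downward induction
on $\kappa$. The notation $\lesssim_B$ allows the constant to depend on $B$. The value of $B$ will be fixed in
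Section 5, and $g_0$ is chosen afterwards.

We first control the number of particles in $V_\alpha$. The commutator argument is in the spirit of \cite{gp}.

\begin{lem}\label{lem:moment}
If \eqref{eq:R} holds at the scale $\kappa$, then $|\nu^3V_\alpha|\lesssim_Bu(\kappa)^{-48s}D(\kappa)^{1/2}$.
\end{lem}

\begin{proof}
In the system $\kappa$, all nonempty configurations are admissible. Let $\rho=(n_0+\nu)^3$, with $n_0\ge1$. Then
$-\cL(\rho V_\alpha)=\rho\Phi_\alpha+[\rho,A]V_\alpha$. A vertex changes $\nu$ by at most $2(\kappa/k_{\min})^s$.
Hence $[\rho,A]\rho^{-1}$ is the sum of a vertex operator and of the adjoint of another one, both with
$$|\chi|\lesssim(\kappa/k_{\min})^s(n_0+\nu)^{-1}\le n_0^{-1/8}(\kappa/k_{\min})^s\nu^{-7/8}.$$
By \eqref{eq:R}, \eqref{eq:Phi} and Lemma \ref{lem:key},
$$|\rho V_\alpha|\le CB\big(n_0^3D(\kappa)^{1/2}+n_0^{-1/8}u(\kappa)^{-2s}|\rho V_\alpha|\big).$$
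We conclude by choosing $n_0=(2CB)^8u(\kappa)^{-16s}$.
\end{proof}

We now work in a system whose cutoff is smaller than $\kappa$. Call a particle \emph{high} if it is larger than
$\kappa$, and \emph{low} otherwise. The Hilbert space is the tensor product of a low and a high factor. For $f$ supported
in $\{H\le\kappa/4\}$, set
$$T^\kappa f=\sum_{\alpha=(a,k)}\omega_k^{1/2}\,\p_\alpha f\otimes V_\alpha,\qquad
M^\kappa f=\sum_{\alpha=(a,k)}d^\kappa(k)\,\omega_k\,\p_\alpha^*\p_\alpha f .$$
Let $\cB^\kappa$ be the sum of the vertices of type 1 with $|k|\le\kappa/4$ and two high children. We define the
error $E^\kappa f$ by
\begin{equation}\label{eq:dress}
-\cL(f+T^\kappa f)=(S+M^\kappa)f-(A-\cB^\kappa)f+E^\kappa f .
\end{equation}
In this identity, the coupling $\cB^\kappa$ has been traded for the dissipation $M^\kappa$. If $\kappa\ge L$, the
operators $T^\kappa$, $M^\kappa$, $\cB^\kappa$ and $E^\kappa$ vanish.

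\begin{prop}\label{prop:dress}
Assume \eqref{eq:R} at the scale $\kappa<L$, and write $u=u(\kappa)$. Let $f$ be supported in $\{H\le K\}$, where
$K\le u^{10}\kappa$, and let $|\lambda|\lesssim D(\kappa)K^\sigma$. Then $\|T^\kappa f\|\le\|f\|$, and for all $\Psi\in\cS$,
$$|\la\Psi,E^\kappa f\ra|+|\lambda\la\Psi,T^\kappa f\ra|\lesssim_B
W_\kappa(f)\big(u^{-1/20}[\Psi]_\kappa+u\,|\Psi|_\kappa\big).$$
\end{prop}

\begin{proof}
Put $h=T^\kappa f$, and define $n$ and $\nu$ with $\ell=K$. On the support of $h$ there is a high $\psi$-particle,
so that $\Omega$ and $Z$ are at most twice their values on the high factor. As the $V_\alpha$ have disjoint supports,
Lemma \ref{lem:moment} gives
\begin{equation}\label{eq:h}
|\nu^3h|_\kappa\lesssim_Bu^{-48s}W_\kappa(f).
\end{equation}
The operator $-\cL^\kappa$, acting on the high factor, maps $h$ to $\cB^\kappa f$. The part of $A_+^*h$ without high
particles comes from the two-particle components of the $V_\alpha$. By conservation of momentum and by the sign
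symmetries, the parent created from $V_\alpha$ is $\alpha$ itself, so this part is $M^\kappa f$. Consequently
$$E^\kappa f=S_{\rm low}h-\un_{\{\text{some particle is high}\}}(A-A^\kappa)h,$$
where $S_{\rm low}$ is the part of $S$ acting on the low factor. Every vertex in $A-A^\kappa$ has a low leg, and all
the configurations which occur in this formula are admissible. We distinguish two classes of vertices.

{\it Vertices whose legs are all larger than $K$.} The particles removed from $h$ are then high. Since
$k_{\min}\le\kappa$, Lemma \ref{lem:key} applies after writing $h=\nu^{-1}(\nu h)$. Here we use that a vertex changes
$\nu$ by a bounded factor.

In $A_+h$, the parent is high and a child is low, so that the vertex is near. We use (c) for type 1 and (b) for
type 2. In $A_+^*h$, it is $\Psi$ which is evaluated on the incoming configuration. We use (a) for type 1. For
type 2, the parent is the only incoming particle with size in $(K,\kappa]$. Moreover a high $\psi$-particle remains,
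since two have been removed from an odd number. So (c) applies. Altogether, these vertices contribute at most
$Cu^{-2s}[\Psi]_\kappa|\nu h|_\kappa$. By \eqref{eq:h}, this is the first term of the bound, because $50s=1/20$.

{\it Vertices with a leg of size at most $K$.} If $v$ is supported on admissible configurations, then \eqref{eq:adm} and
the definition of $Y_P$ give
\begin{equation}\label{eq:L2}
\|n^{-1/2}v_P\|^2\lesssim D(P)P^{\sigma-3}|v|_\kappa^2,\qquad
\|v_P\|^2\lesssim D(P)P^{\sigma-2}\kappa^{-1}|v|_\kappa^2 .
\end{equation}
Let the incoming configuration be in the shell $P>\kappa$. On both sides of the vertex, the particles of size at most
$K$ have total size $O(K)$, so that $n_K\asymp n$. By Lemma \ref{lem:crude} and \eqref{eq:L2}, the near vertices
contribute at most a multiple of
$$K^{1/2}P\cdot D(P)P^{\sigma-3}(P/\kappa)^{5s/2}|\Psi|_\kappa|\nu^3h|_\kappa
=u(P)^{-1/2}(K/P)^{1/2}(P/\kappa)^{5s/2}|\Psi|_\kappa|\nu^3h|_\kappa .$$
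For the far vertices, the small leg is the parent. Hence $\Omega_\chi\lesssim K^\sigma$ and $Z_\chi\lesssim K^2$. By
Lemma \ref{lem:far} and \eqref{eq:L2}, they contribute at most a multiple of
$$\big(D(P)^2K^\sigma P^{\sigma-2}\kappa^{-1}\big)^{1/2}|\Psi|_\kappa|h|_\kappa
\le u^{-1/2}(K/\kappa)^{\sigma/2}(\kappa/P)^{1-\sigma/2}|\Psi|_\kappa|h|_\kappa .$$
The sum over $P$ of these two bounds is $O(u^4)|\Psi|_\kappa|\nu^3h|_\kappa$.

Finally, $S_{\rm low}\lesssim D(\kappa)K^\sigma$ on the support of $h$, and \eqref{eq:L2} implies
$\|v\|^2\lesssim D(\kappa)\kappa^{\sigma-3}|v|_\kappa^2$. The terms containing $S_{\rm low}$ or $\lambda$ are therefore
bounded by $Cu^{-1}(K/\kappa)^\sigma|\Psi|_\kappa|h|_\kappa$. In the same way,
$\|h\|^2\lesssim_Bu^{-2}(K/\kappa)^\sigma\|f\|^2$. With \eqref{eq:h} and $K\le u^{10}\kappa$, this ends the proof.
\end{proof}

We also record a bound on the remaining coupling in \eqref{eq:dress}, for simple $f$. Let $P\le2L$ and
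$16P\le\kappa\le2^{4J(P)}P$. Suppose that each configuration in the support of $f$ consists of one $\psi$-particle with
size in $(P/2,P]$, and of at most one $m$-particle, of size at most $2P$. Then
\begin{equation}\label{eq:simple}
|\la\Psi,(A_+-\cB^\kappa)f\ra|\lesssim W_{4P}(f)\Big(u(P)^{1/4}[\Psi]_{P/2}
+u(P)^{1/2}\!\!\sum_{P\le P'\le\min(\kappa,L)}\!\![\Psi]_{P'}\Big).
\end{equation}
Indeed, $[f]_{P/2}\lesssim W_{4P}(f)$, and Lemma \ref{lem:key}(c), used at the scale $P/2$ with $\ell=0$, covers all the
vertices except the far ones of type 1. Among those, the vertices outside $\cB^\kappa$ have $|q|\le2\kappa$, and we
apply \eqref{eq:far1}.

\section{The resolvent estimate}

In this section and the next one, we work in the system $\kappa<L$, and we assume \eqref{eq:R} and \eqref{eq:D} at all
larger scales.

\begin{prop}\label{prop:flux}
Let $K\ge1$, let $\lambda\in\R$ satisfy $|\lambda|\le D(K)K^\sigma$, let $\Psi\in\cS$, and put $F=(i\lambda-\cL^*)\Psi$. Then
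\begin{equation}\label{eq:fluxa}
|\Psi|_K^2\lesssim\|F\|\,\|\Psi\|+\|F\|^2 .
\end{equation}
If $F$ is supported in $\{H\le K\}$, then
\begin{equation}\label{eq:fluxb}
|\Psi|_K^2\lesssim\re\la F,\Psi\ra .
\end{equation}
The constants do not depend on $B$, provided that $g_0$ is small enough in terms of $B$.
\end{prop}

\begin{proof}
Write $X=|\Psi|_K$, and let $\mathcal R$ be the right hand side of the inequality to be proved. In both cases
$\la\Psi,S\Psi\ra=\re\la F,\Psi\ra\le\mathcal R$. For $h\in\cS$ we have
\begin{equation}\label{eq:test}
\la F,h\ra=\la\Psi,(-i\lambda-\cL)h\ra .
\end{equation}
We estimate $W_P=W_P(\Psi)$ and $Y_P=Y_P(\Psi)$ for $P\ge K$. We may assume $P>\kappa$, since otherwise both vanish.

{\it Step 1: dissipation of $\psi$.} We claim that
\begin{equation}\label{eq:W}
W_P^2\le C\mathcal R+C_B\,g^{1/8}X^2 .
\end{equation}
Let $u=u(P)$ and $J=J(P)$. If $2^{4J}P\ge L$, then $D(P)\le2D_0$ and $W_P^2\le2\la\Psi,S\Psi\ra$. Otherwise,
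\eqref{eq:block} provides scales $Q\in[P,2^JP)$ and $\kappa'\in[2^{3J}P,2^{4J}P)$ such that
\begin{equation}\label{eq:pigeon}
[\Psi]_Q+[\Psi]_{\kappa'}\lesssim J^{-1/2}X\le u^{1/8}X .
\end{equation}
Let $\varphi$ be the function of $H$ which equals $1$ on $[0,Q]$, vanishes on $[2Q,\infty)$, and is affine in between.
Put $f=\varphi\Psi$, and take $h=f+T^{\kappa'}f$ in \eqref{eq:test}. Proposition \ref{prop:dress} applies, since
$2Q\le2^{-2J}\kappa'$. We have $\|h\|\le2\|\Psi\|$. If $F$ is supported in $\{H\le K\}$, we also have
$\la F,h\ra=\la F,\Psi\ra$. Hence $\re\la F,h\ra\le2\mathcal R$ in both cases.

By \eqref{eq:D}, $\la\Psi,(S+M^{\kappa'})f\ra\gtrsim W_P^2$. As $\la\Psi,f\ra$ is real, the real part of
\eqref{eq:test}, together with \eqref{eq:dress}, Proposition \ref{prop:dress} and \eqref{eq:pigeon}, gives
$$W_P^2\lesssim\mathcal R+\big|\re\la\Psi,(A-\cB^{\kappa'})f\ra\big|+C_Bu^{1/16}X^2 .$$
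Set $\cA=A_+-\cB^{\kappa'}$. Since $(\cB^{\kappa'})^*f=0$,
$$\re\la\Psi,(A-\cB^{\kappa'})f\ra=\re\la\Psi,(\cA-\cA^*)\varphi\Psi\ra=\re\la\Psi,[\cA,\varphi]\Psi\ra .$$
The commutator is a vertex operator with $|\chi|\lesssim\min(1,|p|/Q,|q|/Q)$. Its incoming configurations have
$H\le2Q$, and its outgoing ones have $H>Q$.

For the vertices with $|q|\le4Q$ we use \eqref{eq:schur} with $w=\omega_q|p|/Q$. Then $U\lesssim\Omega\un_{Q<H\le16Q}$.
For type 1,
$$U'\lesssim\Omega\,Q^{-1}\sum_{|q|\le4Q}|q|\,\omega_q^{-2}\lesssim Q^{-\eps}\Omega,$$
and the contribution is $O(u^{1/2}X^2)$. For type 2, by \eqref{eq:t2},
$$U'\lesssim\frac1Q\sum_{\text{parents}}\Big(\sum_{|p|\le2|k|}|p|^{1-\sigma}
+|k|^2\sum_{|q|\le4Q}|q|^{-1-\sigma}\Big)\lesssim Q^{1-\sigma}Z,$$
and the contribution is $O(X[\Psi]_Q)$. For $|q|>4Q$ we use Lemma \ref{lem:far}. Type 2 gives $O(X[\Psi]_Q)$ again.
The vertices of type 1 in $\cA$ have $|q|\le2\kappa'$, so they give $O(Ju^{1/2}X^2)$. By \eqref{eq:pigeon}, all these
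terms are $O(u^{1/8}X^2)$, and \eqref{eq:W} follows.

{\it Step 2: dissipation of $m$.} We claim that
\begin{equation}\label{eq:Y}
Y_P^2\lesssim\overline W_P(\Psi)^2+\mathcal R .
\end{equation}
The $\psi$-particles contribute at most $u(P)W_P^2$ to $Y_P^2$, so we may replace $Z$ by $Z_m$. If $P>L/16$, then
$P^{1-\sigma}/D(P)\lesssim E_0$, and we use $\la\Psi,S\Psi\ra\le\mathcal R$. Otherwise we transfer the dissipation from
$\psi$ to $m$ by a test function of the kind used in hypocoercivity \cite{dms}.

Let $\mathcal C$ be the sum of the vertices of type 2 with $|k|\le P$ and $4P<|p|\le|q|\le16P$. Put
$f=\un_{H\le P}\Psi$ and $h=\mathcal Cf$. The two children are the only particles of $h$ larger than $P$, and they determine
the parent. Hence $\mathcal C^*\mathcal C$ acts on $f$ as the diagonal operator $\sum_{m\text{-particles}}\sum_q|t|^2$.
If $8P\le|q|\le12P$ and the angle between $q$ and $k$ is at most $\pi/3$, then $|t|\gtrsim|k|/P$. There are $\asymp P^3$
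such $q$. Thus
$$\la\Psi,\mathcal C^*h\ra=\|h\|^2\gtrsim P\,\|Z_m^{1/2}f\|^2 .$$

We insert $h$, which is supported in $\{P<H\le64P\}$, into \eqref{eq:test}. Write $\varrho=D(P)P^\sigma\ge1$. By
Lemma \ref{lem:far}, the vertices of $A_+h$ with $|q|>128P$ contribute $O(\varrho^{1/2}\|h\|\overline W_P(\Psi))$.
The rest of $(-i\lambda-\cL)h-\mathcal C^*h$ has norm $O(\varrho\|h\|)$, by Lemma \ref{lem:crude} with $\ell=P$ and the
bound $P^{3/2}\le\varrho$. It is supported on configurations with $H\lesssim P$ which still contain one of the two
children. There $\Omega\ge P^\sigma$, so that the norm of $\Psi$ on these configurations is
$O(\varrho^{-1/2}\overline W_P(\Psi))$. We obtain
$$\|h\|^2\lesssim\varrho^{1/2}\|h\|\,\overline W_P(\Psi)+|\la F,h\ra| .$$
The last term is at most $\|F\|\|h\|$, and it vanishes if $F$ is supported in $\{H\le K\}$. Since the $m$-particles
contribute $O(\|h\|^2/\varrho)$ to $Y_P^2$, this proves \eqref{eq:Y}.

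Taking the supremum over $P\ge K$ in \eqref{eq:W} and \eqref{eq:Y}, we find $X^2\le C\mathcal R+C_Bg^{1/8}X^2$. Since
$X$ is finite, the last term can be absorbed.
\end{proof}

\begin{proof}[Proof of \eqref{eq:R} at the scale $\kappa$]
Let $G_K=\un_{H\le K}\big(D(K)\Omega+K^{1-\sigma}D(K)^{-1}Z\big)$, so that $|\Psi|=\sup_K\|G_K^{1/2}\Psi\|$. Apply
\eqref{eq:fluxb} with $\lambda=0$ and $F=G_K^{1/2}v$. This gives
$$\|G_P^{1/2}R^*G_K^{1/2}\|\le C_0\qquad\text{for }P\ge K,$$
where $C_0\ge1$ depends only on $r$. By \eqref{eq:parity} the same holds for $R$. Taking adjoints, we get both bounds
for all $P$ and $K$. Therefore, for every $F\in\cS$,
$$|\la v,G_K^{1/2}RF\ra|=|\la R^*G_K^{1/2}v,F\ra|\le C_0\|v\|\,\|F\|_* .$$
We now fix $B=C_0$.
\end{proof}

\section{Recursion for the damping coefficient}

We finish the proof of Proposition \ref{prop:main} by establishing \eqref{eq:D} at the scale $\kappa$. Let
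$2\kappa\le P\le2L$, and put
$$\varsigma_P=(r-1)\sum_{P/2<|q|\le\min(P,L)}\omega_q^{-2}\lesssim u(P)D(P)^2 .$$
The induction hypothesis shows that $e(q)\asymp D(P)$ for $P/2<|q|\le P$. Hence, for $\kappa'\in\cI(4P)$, we have
$0\le I(P)-I(\kappa')\lesssim J(P)u(P)D(P)\lesssim\delta D(P)$. Using the hypothesis once more, we obtain
$e(q)=(1+O(\delta))I(P)$. It follows that $I(P/2)=I(P)+(1+O(\delta))\varsigma_P/I(P)$, and therefore
\begin{equation}\label{eq:rec}
I(P/2)^2=I(P)^2+2\big(1+O(\delta)\big)\varsigma_P .
\end{equation}
Summing over $P$ gives $I(\kappa)^2=(1+O(\delta))D(\kappa)^2$, whatever the number of scales. This proves the first part
of \eqref{eq:D}.

For the second part, let $\alpha=(a,k)$ with $|k|\le\kappa/4$. Put $\Phi=\Phi_\alpha$ and $\Psi=R^*\Phi$, so that
$d^\kappa(k)=\la\Psi,\Phi\ra$. Since \eqref{eq:R} is now known at the scale $\kappa$, \eqref{eq:Phi} gives
\begin{equation}\label{eq:Psi}
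|\Psi|\lesssim D(\kappa)^{1/2}.
\end{equation}
Let $\Phi^P$ be the part of $\Phi$ in which the $\psi$-particle satisfies $P/2<|q|\le P$. Define $f^P$ by dividing each
coefficient of $\Phi^P$ by $\omega_qe(q)+E_0|k-q|^2$. Then $f^P$ is supported in $\{H\le4P\}$, and
\begin{equation}\label{eq:fP}
\frac1{J(4P)}\sum_{\kappa'\in\cI(4P)}(S+M^{\kappa'})f^P=\Phi^P,\qquad W_{4P}(f^P)^2\lesssim u(P)D(P).
\end{equation}
Moreover $A_+^*f^P=0$, because the system $\kappa$ has no particle of momentum $k$. We use the approximate solution
$$h=\sum_P\frac1{J(4P)}\sum_{\kappa'\in\cI(4P)}\big(f^P+T^{\kappa'}f^P\big).$$
By \eqref{eq:dress} and \eqref{eq:fP},
\begin{equation}\label{eq:closure}
\la\Phi,h\ra=\la\Psi,-\cL h\ra=d^\kappa(k)-\mathcal E_1+\mathcal E_2,
\end{equation}
where $\mathcal E_1$ collects the terms $\la\Psi,(A_+-\cB^{\kappa'})f^P\ra$ and $\mathcal E_2$ collects the terms
$\la\Psi,E^{\kappa'}f^P\ra$.

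The vectors $T^{\kappa'}f^P$ have at least three particles, so they are orthogonal to $\Phi$. Thus
$$\la\Phi,h\ra=(r-1)\sum_q\frac1{\omega_q\big(\omega_qe(q)+E_0|k-q|^2\big)}=I(\kappa)-D_0+O(g^2D(\kappa)).$$
Indeed, the sum is over the $q$ for which both $|q|$ and $|k-q|$ lie in $(\kappa,L]$. It differs from the sum defining
$I(\kappa)$ in two ways. Some $q$ are missing, and they lie in a bounded number of dyadic ranges, each contributing
$O(g^2D(\kappa))$. The term containing $E_0$ changes the sum by at most
$C\sum_Pu(P)D(P)(P/L)^{2-\sigma}\lesssim g^2D(\kappa)$.

To bound $\mathcal E_1$ we use \eqref{eq:simple}. A given $P'$ occurs there for $O(J(P'))$ values of $P$, and for
these values $u$ and $D$ are comparable to $u(P')$ and $D(P')$. By \eqref{eq:fP}, \eqref{eq:sum} and \eqref{eq:Psi},
$$|\mathcal E_1|\lesssim\sum_{\kappa\le P'\le L}u(P')^{1/4}\big(u(P')D(P')\big)^{1/2}[\Psi]_{P'}\lesssim g^{1/2}D(\kappa).$$

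In $\mathcal E_2$ we first sum over $P$. This is where the averaging over $\kappa'$ is used. We have
$$\mathcal E_2=\sum_{\kappa<\kappa'<L}\la\Psi,E^{\kappa'}v_{\kappa'}\ra,\qquad
v_{\kappa'}=\sum_{P:\ \kappa'\in\cI(4P)}\frac{f^P}{J(4P)} .$$
The last sum has $O(J(\kappa'))$ terms with disjoint supports. For each of them $J(4P)\asymp J(\kappa')$ and
$4P\le u(\kappa')^{10}\kappa'$. Hence $W_{\kappa'}(v_{\kappa'})^2\lesssim u(\kappa')^{5/4}D(\kappa')$. By
Proposition \ref{prop:dress}, \eqref{eq:sum} and \eqref{eq:Psi},
$$|\mathcal E_2|\lesssim\sum_{\kappa<\kappa'<L}\big(u(\kappa')D(\kappa')\big)^{1/2}
\big(u(\kappa')^{1/16}[\Psi]_{\kappa'}+u(\kappa')|\Psi|\big)\lesssim g^{1/8}D(\kappa).$$
Returning to \eqref{eq:closure}, we get $|D_0+d^\kappa(k)-I(\kappa)|\le Cg^{1/8}D(\kappa)\le\delta D(\kappa)$.
This completes the induction and proves Proposition \ref{prop:main}.\hfill\qed

\section{Correlation times and convergence to equilibrium}

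We now work in the full system, where Propositions \ref{prop:main}, \ref{prop:dress} and \ref{prop:flux} are available.
Let $K$ be the scale such that $K/2<|k|\le K$. Since $D(K)\asymp D_0\Gamma(|k|/L)$,
\begin{equation}\label{eq:units}
\frac{D(K)K^\sigma}{D_0L^\sigma}\asymp\gamma_\psi(|k|/L),\qquad
\frac{E_0K^2+K^{3-\sigma}/D(K)}{D_0L^\sigma}\asymp\gamma_m(|k|/L).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $F=x_\alpha$, where $\alpha$ has momentum $k$. Put $\Psi=R^*F$ and
$\vartheta=\la\Psi,F\ra=\la\Psi,S\Psi\ra>0$. Then $\tau(F)=D_0L^\sigma\vartheta$, and $\vartheta$ is the coefficient of
$x_\alpha$ in $\Psi$. Since $\Psi$ has total momentum $k$, it is supported in $\{H>K/2\}$. By \eqref{eq:fluxb},
\begin{equation}\label{eq:theta}
|\Psi|^2=|\Psi|_K^2\lesssim\vartheta .
\end{equation}

Suppose that $\alpha$ is a $\psi$-particle, and let $\varrho=D(K)K^\sigma$. Then
$\varrho\vartheta^2\lesssim W_K(\Psi)^2\lesssim\vartheta$, so that $\vartheta\lesssim1/\varrho$ and
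$|\Psi|\lesssim\varrho^{-1/2}$. Choose $\kappa\in\cI(K)$ with $\kappa\ge L$ if this is possible. Otherwise choose it, by
\eqref{eq:block}, with $[\Psi]_\kappa\lesssim u(K)^{1/8}|\Psi|$. From \eqref{eq:dress}, \eqref{eq:simple} and
Proposition \ref{prop:dress},
$$1=\la F,F+T^\kappa F\ra=\la\Psi,-\cL(F+T^\kappa F)\ra=\big(D_0+d^\kappa(k)\big)\omega_k\vartheta+O(g^{1/8}).$$
By \eqref{eq:D}, we conclude that $\vartheta\asymp1/\varrho$.

Suppose now that $\alpha$ is an $m$-particle, and let $\varrho=K^{3-\sigma}/D(K)$. We have
$\varrho\vartheta^2\lesssim Y_K(\Psi)^2\lesssim\vartheta$ and $E_0|k|^2\vartheta^2\le\la\Psi,S\Psi\ra=\vartheta$.
Hence $(E_0K^2+\varrho)\vartheta\lesssim1$. In the other direction, $|F|^2\lesssim\varrho$. Lemma \ref{lem:key}(b) at the
scale $K/2$ and \eqref{eq:theta} give
$$1=\la\Psi,-\cL F\ra=E_0|k|^2\vartheta-\la\Psi,A_+F\ra\lesssim E_0K^2\vartheta+(\varrho\vartheta)^{1/2}.$$
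Thus $(E_0K^2+\varrho)\vartheta\gtrsim1$. In both cases the theorem follows from \eqref{eq:units}.
\end{proof}

For Theorem \ref{thm2} we use Wei's form of the Gearhart--Pr\"uss theorem \cite[Theorem 1.3]{wei}. It states that if
$\mathcal G$ generates a strongly continuous contraction semigroup on a complex Hilbert space, and
$\|(i\lambda-\mathcal G)f\|\ge b\|f\|$ for all $\lambda\in\R$ and all $f$ in the domain of $\mathcal G$, then
$\|e^{t\mathcal G}\|\le e^{\pi/2-bt}$ for all $t\ge0$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\lambda\in\R$, $\Psi\in\cS$ and $F=(i\lambda-\cL^*)\Psi$. Let $K\ge1$ be the smallest scale such that
$|\lambda|\le D(K)K^\sigma$. In the shell $P$ we have $Z\ge H>P/2$, whence
$\|\Psi_P\|^2\lesssim D(1)P^{\sigma-2}Y_P(\Psi)^2$. Summing over $P\ge K$, we get
\begin{equation}\label{eq:high}
\|\un_{H>K/2}\Psi\|^2\lesssim D(1)\,|\Psi|_K^2 .
\end{equation}
If $K=1$, the left hand side is $\|\Psi\|^2$. If $K>1$, then $|\lambda|\asymp D(K)K^\sigma\ge1$. In that case we put
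$f=\un_{H\le K}\Psi$, and take the imaginary part of \eqref{eq:test} with $h=f$. By Lemma \ref{lem:crude} with $\ell=K$ and
Lemma \ref{lem:far},
$$|\lambda|\,\|f\|^2\le\|F\|\|f\|+|\la\Psi,Af\ra|
\lesssim\|f\|\big(\|F\|+K^{3/2}\|\Psi\|+|\lambda|^{1/2}|\Psi|_K\big).$$
Since $K^{3/2}=u(K)^{1/2}D(K)K^\sigma\lesssim g|\lambda|$, it follows that $\|f\|\lesssim\|F\|+g\|\Psi\|+|\Psi|_K$.

Combining this with \eqref{eq:high} and \eqref{eq:fluxa}, we find in all cases
$$\|\Psi\|^2\lesssim D(1)\big(\|F\|\|\Psi\|+\|F\|^2\big),$$
and so $\|\Psi\|\lesssim D(1)\|F\|$. We also have $E_0\|\Psi\|\le\|F\|$ by \eqref{eq:energy}. In view of
\eqref{eq:parity},
$$\|(i\lambda-\cL)\Psi\|\gtrsim\big(E_0+D(1)^{-1}\big)\|\Psi\|\qquad\text{for all }\lambda\in\R,\ \Psi\in\cS .$$
By Lemma \ref{lem:core}, this extends to all the centered functions in the domain of the generator. Wei's theorem and
\eqref{eq:units}, with $|k|=1$, give the stated decay.

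If the same decay holds with some rate $b$, then $\tau(\hat m_{12,k})\le e^{\pi/2}/b$. Theorem \ref{thm1} with $|k|=1$
then shows that $b\lesssim\gamma_m(1/L)$, which proves the optimality.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:core}]
In this proof the constants may depend on $L$ and $g$. We have $S\ge E_0\cN$ and $\|Af\|\le C\|\cN^{3/2}f\|$, and $A$
preserves centered functions. Let $F\in\cS$ and $A_n=\un_{\cN\le n}A\un_{\cN\le n}$. Since $A_n$ is antisymmetric, the
finite dimensional equation
$$(z+S-A_n)\Psi^n=\un_{\cN\le n}F$$
has a unique centered solution, and $\|\Psi^n\|\le\|F\|/E_0$. Take the inner product with $\cN^{2j}\Psi^n$. In the real
part, $A_n$ appears only through its commutator with $\cN^{2j}$. Therefore
$$E_0\|\cN^{j+1/2}\Psi^n\|^2\le C_j\|\cN^{j+1/4}\Psi^n\|^2+\|\cN^jF\|\,\|\cN^j\Psi^n\| .$$
By interpolation, each $\|\cN^j\Psi^n\|$ is bounded uniformly in $n$. A weak limit point belongs to $\cS$ and solves
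$(z-\cL)\Psi=F$. Uniqueness follows from \eqref{eq:energy}.

By It\^o's formula for the stationary process, polynomials belong to the domain of the generator of $P_t$, which acts on
them as $(D_0L^\sigma)^{-1}\cL$. The generator being closed, the same is true of the elements of $\cS$. Finally,
$(1-\cL)\cS=\cS$ is dense among centered functions, so that $\cS$ is a core.
\end{proof}

\end{document}
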